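\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defin}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}
\newcommand{\BV}{\mathbb V}
\newcommand{\BT}{\mathbb T}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fb}{\mathfrak b}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Ft}{\mathfrak t}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CY}{\mathcal Y}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rad}{\operatorname{rad}}
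\newcommand{\spn}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[A Hall criterion for complex orthogonal groups]{A Hall Criterion for the Local Gross--Prasad Multiplicity of Complex Special Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gross--Prasad multiplicity of an arbitrary irreducible representation of $\SO_{n+1}(\BC)\times\SO_n(\BC)$. We give explicit inequalities on the Langlands parameter, of the kind found in Hall's marriage theorem, which imply that the multiplicity is one. They are also necessary, unless the parameter contains a certain configuration of two half-integral characters. An example shows that this exception cannot be removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

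A finite-dimensional irreducible representation of $\SO_{n+1}(\BC)$ contains one of $\SO_n(\BC)$ exactly when the highest weights interlace. For tempered representations of the same groups an invariant pairing always exists. This paper is about the representations between these two extremes.

Let $W\subset V$ be non-degenerate complex quadratic spaces of dimensions $n\geq1$ and $n+1$. Put $G=\SO(V)\times\SO(W)$, and let $H$ be the diagonal copy of $\SO(W)$. For an irreducible Casselman--Wallach representation $\pi$ of the real Lie group $G$, put
$$m(\pi)=\dim\Hom_H(\pi,\BC).$$
It is at most one (\cite{SZ}). Gross and Prasad (\cite{GP}) conjectured that, over any local field, such multiplicities add up to one on each generic Vogan packet. For tempered packets in characteristic zero this is the main theorem of Luo (\cite{Luo}), the $p$-adic case being due to Waldspurger. Generic packets were treated by M\oe glin--Waldspurger (\cite{MW}), Frahm (\cite{Fr}) and C.~Chen (\cite{Ch}). Over $\BC$ packets are singletons, and the result is that $m(\pi)=1$ if the parameter of $\pi$ is generic.

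For parameters of Arthur type there is a conjecture of Gan, Gross and Prasad (\cite{GGP}). For $p$-adic orthogonal groups, R.~Chen, Chong and Wang (\cite{CCW}) proved its existence part and found counterexamples to the converse. More is known for general linear groups. Chan (\cite{Chan}) and Pattanayak (\cite{Pa}) treat all irreducible $p$-adic representations, and C.~Chen and R.~Chen (\cite{CC}) treat the archimedean non-tempered conjecture.

Our goal is an explicit rule for $m(\pi)$ which assumes neither temperedness, nor genericity, nor unitarity. Identify the character $z^\lam\bar z^\mu$ of $\BC^\times$, where $\lam-\mu\in\BZ$, with the point $(\lam,\mu)$. The parameter of $\pi$ consists of two self-dual representations of $\BC^\times$. The factor of even dimension gives an orthogonal one, $E_+$, and the factor of odd dimension gives a symplectic one, $E_-$. Choose eigenbases $(e_p)_{p\in\Phi_\pm}$, with a fixed-point-free involution $p\mapsto-p$ of $\Phi_\pm$, such that $\langle e_p,e_{p'}\rangle\neq0$ only for $p'=-p$. Let $(\lam_p,\mu_p)$ be the character of $e_p$. We call the indices $p$ \emph{points}.

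Two points are in the same \emph{class} if $\lam_p-\lam_{p'}\in\BZ$ when they lie in the same $\Phi_\eps$, and $\lam_p-\lam_{p'}\in\hf+\BZ$ when they do not. Write $p\succ p'$ if they are in the same class and
$$\lam_p-\lam_{p'}>0,\qquad\mu_p-\mu_{p'}>0.$$
Let $\Fn_\eps$ be the space of $\xi$ in the Lie algebra of the isometry group of $E_\eps$ such that $\xi e_p\in\spn\{e_{p'}:p'\prec p\}$ for all $p$. For $I,J\subset\Phi_\eps$ put
\begin{align*}
r(I,J)&=\text{the largest rank of the $J\times I$ submatrix of an element of }\Fn_\eps,\\
S(I,J)&=\{q\in\Phi_{-\eps}:\ p\succ q\succ p'\text{ for some }p\in I,\ p'\in J\}.
\end{align*}
If $I\cap(-J)=\emptyset$, then $r(I,J)$ is just the size of a largest matching from $I$ to $J$ along $\succ$. The \emph{Hall condition} is
\begin{equation}\tag{H}\label{H}
r(I,J)\leq|S(I,J)|\qquad\text{for both signs $\eps$ and all }I,J\subset\Phi_\eps.
\end{equation}

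\begin{defin}
Points $p_+\in\Phi_+$ and $p_-\in\Phi_-$ form a \emph{nested pair} if they are in the same class, their coordinates lie in $\hf\BZ$, and
$$\lam_{p_-}\mu_{p_-}<0,\qquad|\lam_{p_+}|<|\lam_{p_-}|,\qquad|\mu_{p_+}|<|\mu_{p_-}|.$$
A pair $(I,J)$ of subsets of $\Phi_\eps$ is \emph{obstructed} if there is a nested pair consisting of $p\in\Phi_\eps$ and $q\in\Phi_{-\eps}$, such that $\{p,-p\}$ is contained in $I$ or in $J$, and neither $q$ nor $-q$ lies in $S(I,J)$.
\end{defin}

\begin{thm}\label{main}
Let $\pi$ be any irreducible Casselman--Wallach representation of $G$.
\begin{enumerate}
\item If \eqref{H} holds, then $m(\pi)=1$.
\item If $m(\pi)=1$, then $r(I,J)\leq|S(I,J)|$ for every unobstructed pair $(I,J)$.
\item If the parameter has no nested pair, then $m(\pi)=1$ if and only if \eqref{H} holds.
\end{enumerate}
\end{thm}

The parameter is generic exactly when $\Fn_+=\Fn_-=0$. Then \eqref{H} is empty, and (1) gives the known theorem. For finite-dimensional $\pi$, \eqref{H} is the interlacing rule. Part (3) applies, for instance, whenever the representation of the odd orthogonal factor is spherical, the other factor being arbitrary.

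One would like \eqref{H} to be necessary for all $\pi$. This is false: Section \ref{sec:ex} gives a counterexample on $\SO_6\times\SO_5$. The theorem leaves $m(\pi)$ undecided precisely when \eqref{H} fails and all the failing pairs are obstructed. We do not treat real groups, or Bessel models of higher corank.

\medskip
\paragraph{\textbf{The proof}}
Section \ref{sec:hall} shows that \eqref{H} means that two quadratic moment maps are dominant. The role of such moment maps for Arthur parameters was pointed out in \cite[\S4]{GGP}, following Yun. Section \ref{sec:O} identifies $m(\pi)$ with the number of invariant functionals on a simple highest weight module. There we discard closed orbits by means of central elements, a device used by Xue (\cite{Xue}). Section \ref{sec:micro} uses Soergel's description of category $\mathcal O$ to reduce the problem to a local one on a dual flag variety. Section \ref{sec:proof} solves that problem. A computation with Verma modules is postponed to Appendix \ref{app}.

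\medskip
\paragraph{\textbf{Notation and conventions}}
\begin{itemize}
\item $\BN=\{0,1,2,\dots\}$. Gothic letters denote complex Lie algebras.
\item Parabolic induction is normalized, and tensor products of Fr\'echet spaces are completed.
\item $M(y)$ is the Verma module of highest weight $y-\rho$, and $L(y)$ is its simple quotient.
\item Sheaves have complex coefficients, and functors on sheaves are derived.
\end{itemize}

\section{The Hall condition and the moment maps}\label{sec:hall}

In this section $\Phi_+$ and $\Phi_-$ may have any even cardinalities.

\subsection{Definitions}
Fix a sign $\eps$. For $q\in\Phi_{-\eps}$ put $A_q=\spn\{e_p:p\in\Phi_\eps,\ p\prec q\}$. Let $\CA=\bigoplus_qA_q$, viewed as the space of maps $a:E_{-\eps}\to E_\eps$ with $a_q:=a(e_q)\in A_q$. The adjoint $b=a^*$ also lowers the order, so $a\mapsto a^*$ identifies the spaces $\CA$ for the two signs. The moment maps are
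$$\sq_\eps(a)=ab\in\Fn_\eps,\qquad\sq_{-\eps}(a)=ba\in\Fn_{-\eps}.$$

\subsection{Dominance}

\begin{thm}\label{hall}
Condition \eqref{H} holds if and only if $\sq_+$ and $\sq_-$ are both dominant.
\end{thm}

\begin{proof}
The $J\times I$ submatrix of $ab$ is $a_{J,S}\,b_{S,I}$ with $S=S(I,J)$. So dominance implies \eqref{H}.

For the converse we use induction on the number of points. Take a maximal point $p_0$, say in $\Phi_\eps$. Neither $p_0$ nor $-p_0$ lies in any set $S(I,J)$, so \eqref{H} survives their removal. By induction $\sq_{-\eps}$ is dominant, already when the coordinates involving $\pm p_0$ are set to zero. Suppose that $\sq_\eps$ is not dominant. Fix a generic $a$. Then $d\sq_{-\eps}$ is onto at $a$, and every minor of $a$ or $b$ which is not identically zero on $\CA$ is nonzero.

\emph{Step 1.} There are $Y$ in the isometry Lie algebra of $E_\eps$ and $\xi\in\Fn_\eps$ such that $\tr(Y\xi)\neq0$, while $Y$ is orthogonal to the image of $d\sq_\eps$. We may assume that $Y$ preserves the classes. Orthogonality says that $(Ya)_{pq}=0$ whenever $p\succ q$. Hence
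$$Ya=l+l',\qquad bY=m+m',\qquad m=-l^*,\quad m'=-l'^*,$$
where $l,l'$ preserve the classes, $l$ strictly lowers $\lam$, and $l'$ strictly lowers $\mu$. Computing $bYa$ in two ways gives
$$t:=bl-ma=m'a-bl'.$$
So $t$ lowers both coordinates. As $t=a^*l+l^*a$, it lies in $\Fn_{-\eps}$. Therefore $t=a^*\delta+\delta^*a$ for some $\delta\in\CA$. Replacing $(l,l')$ by $(l-\delta,l'+\delta)$, we arrange that
\begin{equation}\label{toda}
bl=ma,\qquad bl'=m'a.
\end{equation}

\emph{Step 2.} We find a column vector $\kappa$ and a row vector $\kappa'$, with supports $I,J\subset\Phi_\eps$, such that
\begin{equation}\label{literal}
\kappa'\xi\kappa\neq0,\qquad(b\kappa)_q=0=\kappa'a_q\quad\text{for all }q\in S(I,J).
\end{equation}
Restrict everything to a class which contributes a nonzero amount to $\tr(Y\xi)$. Let $M$ and $N$ be the parts of $E_\eps$ and $E_{-\eps}$ in this class. After a translation, its points lie in a finite square grid. A space with two increasing filtrations indexed by the grid coordinates is a representation of a quiver of type $A$, formed by two chains of arrows running into a central vertex. For such spaces $R\Hom$ is the two-term complex
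$$\Hom_\lam\oplus\Hom_\mu\longrightarrow\Hom,$$
where the subscript names the filtration to be preserved. Let $E(z)$ be the line whose filtrations jump at the grid point $z$. Then $\Hom(E(z),E(z'))=\BC$ if $z\geq z'$ in both coordinates, and $\mathrm{Ext}^1(E(z'),E(z))=\BC$ if $z>z'$ in both coordinates. Otherwise these spaces vanish.

Now $a:N\to M$ and $b:M\to N$ are morphisms, and $Y$ defines $y:M\to M[1]$. The pairs $(l,l')$ and $(m,m')$ give null-homotopies of $ya$ and $by$. By \eqref{toda} they are compatible, that is, the Toda bracket vanishes. So $y$ factors as
$$M\to\operatorname{cone}(a)\to\operatorname{cone}(b)\to M[1].$$
Decomposing the cones, we write $y$ as a sum of composites
$$M\xrightarrow{\ \kappa'\ }c\xrightarrow{\ \phi\ }k[1]\xrightarrow{\ \kappa[1]\ }M[1],\qquad\kappa'a=0,\quad b\kappa=0,$$
with $c$ and $k$ indecomposable. Fix a composite which has nonzero trace against $\xi$.

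By Gabriel's theorem, $c$ and $k$ are shifts of interval representations. Inspection of the intervals shows that each of the functors $z\mapsto\Hom(E(z),c)$ and $z\mapsto\Hom(k,E(z))$ equals $\BC$ on a rectangle, with identity transition maps, and vanishes elsewhere. The rectangles are quadrants or strips of the grid. So $\kappa'$ and $\kappa$ become a row and a column vector, supported in the two rectangles.

For $z'$ in the first rectangle, $z$ in the second, and $z>z'$, composition with $\phi$ gives a scalar in $\mathrm{Ext}^1(E(z'),E(z))$. Such pairs $(z',z)$ are connected by unit steps, so by naturality this scalar is a constant $\gamma$. The trace against $\xi$ is then $\gamma\,\kappa'\xi\kappa$. Thus $\gamma\neq0$ and $\kappa'\xi\kappa\neq0$.

Let $p\succ q\succ p'$ with $p\in I$ and $p'\in J$. The generator of $\mathrm{Ext}^1(E(p'),E(p))$ factors through $c$ and $k[1]$. It stays nonzero after composition with $E(q)\to E(p')$, and also after composition with $E(p)\to E(q)$. So $q$ lies in both rectangles. The relations $\kappa'a=0$ and $b\kappa=0$ now give \eqref{literal}.

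\emph{Step 3.} Put $S=S(I,J)$. The kernel of $b_{S,I}$ and the left kernel of $a_{J,S}$ are spanned by vectors of minimal support. Choose two such vectors $\kappa_0,\kappa_0'$, with supports $I_0,J_0$, such that $\kappa_0'\xi\kappa_0\neq0$. By genericity and the marriage theorem, $b_{S,I_0}$ has exactly $|I_0|-1$ nonzero rows, and they are independent. The same holds for the columns of $a_{J_0,S}$.

Put $S_0=S(I_0,J_0)\subset S$. It follows that $b_{S_0,I_0}$ is surjective and $a_{J_0,S_0}$ is injective. So the $J_0\times I_0$ submatrix of $ab$ has rank $|S_0|$. It is killed by $\kappa_0$ on the right and by $\kappa_0'$ on the left. Since $\kappa_0'\xi\kappa_0\neq0$, adding a small nonzero multiple of $\xi$ raises this rank. Hence $r(I_0,J_0)>|S_0|$, contrary to \eqref{H}.
\end{proof}

\section{Reduction to highest weight modules}\label{sec:O}

In this section we express $m(\pi)$ in terms of category $\mathcal O$.

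\subsection{Removing one character}
Let $\dim V\geq3$, and let $u\in V\setminus W$ be isotropic. Put $V'=W\cap u^\perp$. The stabilizer of $\BC u$ in $\SO(V)$ has Levi factor $\GL_1\times\SO(V')$.

\begin{lem}\label{mackey}
Let $\chi=(\lam_0,\mu_0)$. Let $\pi'$ and $\sigma$ be Casselman--Wallach representations of $\SO(V')$ and $\SO(W)$. Suppose that $\sigma$ has an infinitesimal character, whose antiholomorphic coordinates $\nu_j$ satisfy $\mu_0\pm\nu_j\notin-\hf-\BN$. Then restriction to the open $\SO(W)$-orbit gives an isomorphism
$$\Hom_{\SO(W)}((\chi\rtimes\pi')\otimes\sigma,\BC)\simeq\Hom_{\SO(V')}(\sigma\otimes\pi',\BC).$$
\end{lem}

\begin{proof}
Realize $\mathcal I=\chi\rtimes\pi'$ in sections over the variety of isotropic lines of $V$. The open orbit is $\SO(V')\backslash\SO(W)$, and its complement consists of the isotropic lines of $W$. Let $\mathcal I_k$ be the space of sections vanishing to order $k$ on the complement. The conormal bundle is spanned by the equation of $W$. Hence $\mathcal I_k/\mathcal I_{k+1}$ is a sum of representations induced from the stabilizer of an isotropic line in $W$, with $\GL_1$ acting by the characters $(\lam_0+\hf+i,\ \mu_0+\hf+j)$, where $i,j\in\BN$ and $i+j=k$.

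Let $C(t)$ be the antiholomorphic central element for $\SO(W)$ with Harish-Chandra image $\prod_j(t^2-x_j^2)$. It kills every such induced representation in which $\GL_1$ has antiholomorphic exponent $t$. So a product $D_k$ of elements $C(\mu_0+\hf+j)$ maps $\mathcal I$ into $\mathcal I_k$. By hypothesis it acts on $\sigma$ by a scalar $c_k\neq0$. It is fixed by transposition. Therefore the formula
$$T(f\otimes s)=c_k^{-1}\,T(D_kf\otimes s)$$
shows that restriction from $\mathcal I\otimes\sigma$ to $\mathcal I_k\otimes\sigma$ is bijective on invariant forms.

A form which vanishes on the open orbit has finite order along the complement. It vanishes on some $\mathcal I_k\otimes\sigma$, so it is zero. By Frobenius reciprocity, the invariant forms on the open orbit are the integrals
$$\int_{\SO(V')\backslash\SO(W)}t(\sigma(h)s\otimes f(h))\,dh,\qquad t\in\Hom_{\SO(V')}(\sigma\otimes\pi',\BC).$$
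By moderate growth, such an integral converges and is continuous on $\mathcal I_k\otimes\sigma$ for large $k$. So it extends to $\mathcal I\otimes\sigma$.
\end{proof}

\subsection{Normalization of the parameter}
Let $w_1,\dots,w_{n+1}$ be an orthonormal basis of $V$ with $W=w_1^\perp$, and put $u_j=w_j+\sqrt{-1}\,w_{j+1}$. Let $B\subset G$ stabilize the flag defined by $u_1,u_3,\dots$ in $V$ and the flag defined by $u_2,u_4,\dots$ in $W$. The stabilizer of $\BC u_1$ in $\SO(W)$ is $\SO(V')$. Induction therefore gives $B\cap H=1$, and so $\Fg=\Fh\oplus\Fb$. Thus each Verma module $M(y)$ is free of rank one over $U(\Fh)$. Let $\ell_y$ be its $\Fh$-invariant functional with value $1$ on the highest weight vector.

The characters of the diagonal torus on the $u_j$ form a basis of $\Ft^*$. Let $x_1,\dots,x_n$ be the corresponding coordinates. They belong alternately to the two factors, and $x_n$ belongs to the even one. Write the parameter of $\pi$ as a pair $\lam,\mu\in\Ft^*$. This identifies the points with the symbols $\pm x_j$, which we order by
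$$x_1\rhd\dots\rhd x_n\rhd-x_n\rhd\dots\rhd-x_1.$$

\begin{lem}\label{normal}
To prove Theorem \ref{main}, we may assume that:
\begin{enumerate}
\item[(a)] $\mu_i\pm\mu_j\notin-\hf-\BN$ whenever $i<j$ have opposite parity;
\item[(b)] for each positive coroot $\alpha$ we have $\alpha(\mu)\notin\BZ_{<0}$, and $\alpha(\lam)\notin\BZ_{>0}$ if $\alpha(\mu)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\pi=\pi_V\otimes\pi_W$ and $\chi_t=(t,t)$. For $t$ outside a countable set, $\chi_t\rtimes\pi_W$ is irreducible (\cite{SV}), and its parameter has the two new points $\pm(t,t)$. By Lemma \ref{mackey},
$$m((\chi_t\rtimes\pi_W)\otimes\pi_V)=m(\pi).$$
Repeating this, we add as many auxiliary points as we wish, alternately to the two factors. We take them generic, so that each is alone in its class. They affect neither \eqref{H} nor the nested pairs.

From each original pair $\pm p$, choose a point with $\Re\mu_p>0$, or with $\Re\mu_p=0<\operatorname{Im}\mu_p$, or with $\mu_p=0\geq\lam_p$. List these by decreasing $\Re\mu_p$, and list points with equal $\mu_p$ by increasing $\Re\lam_p$. Insert auxiliary points so that the list alternates between the two factors. Then (a) and (b) hold. The sign changes are realized in the Weyl group, after changing the sign of one auxiliary point of $\Phi_+$ if necessary.
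\end{proof}

We assume (a) and (b) from now on. They imply that, for $p,p'$ in the same class,
\begin{equation}\label{order}
p\succ p'\iff p\rhd p'\ \text{ and }\ \lam_p-\lam_{p'}>0.
\end{equation}
The only possible exception is $p'=-p\in\Phi_+$, which corresponds to no root and plays no role.

\subsection{The reduction}

\begin{thm}\label{catO}
We have $m(\pi)=\dim\Hom_\Fh(L(\lam),\BC)$.
\end{thm}

\begin{proof}
Let $I(\lam,\mu)$ be the principal series. Its dual consists of the generalized functions $f$ on $G$ with $f(gb)=b^{\lam-\rho}\bar b^{\mu-\rho}f(g)$. For such $f$, the holomorphic right derivative $R(u)f$ depends only on the image of $u\in U(\Fg)$ in $M(\lam)$.

We use the classification of Harish-Chandra bimodules (\cite{Du}, \cite[\S5]{BG}). The $K$-finite part of this dual is that of $(M(\lam)\otimes M(\mu))^*$, where $K$ is a maximal compact subgroup. Under (b), the $K$-finite part of $(L(\lam)\otimes M(\mu))^*$ is irreducible, and it is the contragredient of $\pi$. So $\pi$ is a quotient of $I(\lam,\mu)$. Since $R(u)$ commutes with projection to the left $K$-types, $f$ factors through $\pi$ if and only if $R(u)f=0$ for all $u\in\rad M(\lam)$.

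Let $\lam'$ differ from $\lam$ by an element of the root lattice. By (a), Lemma \ref{mackey} applies successively to the characters of $I(\lam',\mu)$. So this representation has a unique $H$-invariant functional up to a scalar, and that functional is nonzero on the open set $HB$. Let $T$ be the one for $\lam'=\lam$. On $HB$ it is a smooth function, and we normalize it by $T(1)=1$. The functional $u\mapsto R(u)T(1)$ kills $\Fh M(\lam)$, so it equals $\ell_\lam$. If $T$ factors through $\pi$, then $\ell_\lam$ kills $\rad M(\lam)$.

Conversely, suppose that $\ell_\lam$ kills $\rad M(\lam)$. Choose a basis $v_1,v_2,\dots$ of the radical, consisting of weight vectors, whose initial segments span $\Fb$-submodules. Suppose that $R(v_i)T=0$ for $i<j$. Then $R(v_j)T$ is an invariant functional on some $I(\lam',\mu)$. It vanishes at $1$, hence on $HB$, hence everywhere. By induction $T$ factors through $\pi$.
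\end{proof}

Fix a sign $\eps$. Write $\Fg=\Fg_1\oplus\Fg_2$, where $\Fg_1$ is the factor with parameter $E_\eps$, and decompose $M(\lam)=M_1\otimes M_2$ and $L(\lam)=L_1\otimes L_2$ accordingly. The radical of $M(\lam)$ is $\rad M_1\otimes M_2+M_1\otimes\rad M_2$. Put $\Psi(X)=(X\otimes M_2)/\Fh(X\otimes M_2)$. We conclude that
\begin{equation}\label{onesided}
m(\pi)=1\iff\Psi(L_1)\neq0\text{ for both choices of }\eps.
\end{equation}

\section{A microlocal criterion}\label{sec:micro}

In this section $\eps$ is fixed, and we give a geometric test for $\Psi(L_1)\neq0$.

\subsection{The sheaf $\Theta$}
Let $\check G$ be the connected centralizer of $\exp(2\pi i\lam)$ in the isometry group of $E_\eps$, and let $\check T$ be its diagonal torus. The roots of $\check G$ are the coroots of $\Fg_1$ which are integral on $\lam$. Let $\check B$ be the Borel subgroup which lowers the order $\rhd$. Let $X$ be the $\check G$-orbit of the increasing filtration defined by $\lam$ on each class. Its $\check T$-fixed points are the weights $y$ in the orbit of $\lam$ under the integral Weyl group of $\Fg_1$. The $\check B$-orbits $O_y$ are affine spaces. Let $o$ be the fixed point $\lam$, and put $O=O_\lam$. By \eqref{order}, the trace form identifies the conormal space of $O$ at $o$ with $\Fn_\eps$.

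Choose a set $Q\subset\Phi_{-\eps}$ of representatives modulo sign. For $q\in Q$ put $G^q=\spn\{e_p:p\in\Phi_\eps,\ p\lhd q\}$. Let $F^q$ be the $\check G$-equivariant vector bundle on $X$ whose fibre at $y$ is $\spn\{e_p:y_p-\lam_q\in-\hf-\BN\}$. Define
$$\CY=\{(z,(a_q)_{q\in Q}):z\in X,\ a_q\in F^q_z\cap G^q\},\qquad\Theta=\mathrm{pr}_!\,\BC_\CY,$$
where $\mathrm{pr}:\CY\to X$ is the projection. The fibres are vector spaces, so each stalk of $\Theta$ is one-dimensional and lies in even degree. The fibre over $o$ is $A=\bigoplus_{q\in Q}A_q$. Put $d=\dim A$.

Choose a transversal slice $N$ to $O$ at $o$. Since $\Theta$ is $\check B$-equivariant, there is a local decomposition $X\simeq O\times N$ in which $\Theta$ is pulled back from $N$. Let $g$ be a holomorphic function pulled back from $N$, with $g(o)=0$ and differential $\xi\in\Fn_\eps$.

\begin{pro}\label{criterion}
For generic $\xi$, we have $\Psi(L_1)\neq0$ if and only if the natural map
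\begin{equation}\label{test}
(\Gamma_{\{\Re g\geq0\}}\Theta)_o\longrightarrow\Theta_o
\end{equation}
is nonzero.
\end{pro}

\subsection{Comparison with projective modules}
Let $R=\BC[[x_1,\dots,x_n]]$, and deform every Verma module $M(y)$ to $M(y+x)$. Define $\Psi$ over $R$ by using the deformed $M_2$. For a non-degenerate character $\psi$ of the negative nilradical $\bar{\mathfrak u}$ of $\Fg_1$, let $\Wh$ be the functor of $(\bar{\mathfrak u},\psi)$-coinvariants. Both functors are exact on modules with Verma flags, and both send a Verma module canonically to $R$.

Let $\BT$ be the product of $\check T$ and the diagonal torus of $E_{-\eps}$. It acts on $\CY$, the coordinate $e_p$ of $a_q$ having weight $x_p-x_q$. The ring $R$ is the completion of $H^*_\BT(\mathrm{pt})$. We use the following results (\cite{So}, \cite{Gi}, \cite{BM}, \cite{Fi}).
\begin{enumerate}
\item[(S1)] The projective objects $P$ in the deformed block of $L_1$ have Verma flags. They form a category equivalent to that of the sums $\CE_P$ of the complexes $\IC(\overline{O_y})$, with morphisms $\Hom^*_\BT(\cdot,\cdot)\otimes R$. The projective cover of $L_1$ corresponds to $\IC(\overline O)$. Soergel's functor $\BV=\Hom(P_{\rm anti},\cdot)$, where $P_{\rm anti}$ is the antidominant projective, corresponds to equivariant hypercohomology. This respects the decompositions indexed by $y$ which exist once the roots are inverted.
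\item[(S2)] After localization at a prime $\Fp$ of height one, $P$ is a sum of Verma modules and, if $\Fp=(\alpha)$ for a root $\alpha$, of modules
$$P'=\{(v,v')\in M(y+x)\oplus M(s_\alpha y+x):v\equiv\theta(v')\bmod\alpha\}.$$
Here $\theta$ is the embedding of Verma modules which exists modulo $\alpha$.
\end{enumerate}

The functor $\Wh$ is exact on category $\mathcal O$ (\cite{Ko}, \cite{Ba}). So it turns the embedding of the antidominant Verma module into any other one into an isomorphism. Lift a generator of $\Wh$ of that Verma module to $\Wh(P_{\rm anti})$. This defines a transformation $\BV\to\Wh$. It is bijective on Verma modules, hence on projectives. We identify the two functors.

\begin{lem}\label{compare}
There is an isomorphism $\Psi(P)\simeq\Hom^*_\BT(\Theta,\CE_P)\otimes R$, natural in $P$.
\end{lem}

\begin{proof}
Both modules are free. For the second one, filter by the orbits $O_y$, and use the parity of the stalks of $\Theta$ and of the costalks of the IC sheaves. So both are the intersections of their localizations at primes of height one.

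Let $\mathrm{eu}_y$ be the product of the weights of the fibre of $\CY$ at $y$. We embed both modules in $\BV P\otimes\operatorname{Frac}R$, and show that both localize to
$$(\BV P)_\Fp\ \text{ if $\Fp$ contains no $x_p-x_q$},\qquad\bigoplus_y\mathrm{eu}_y^{-1}(\BV P)_{\Fp,y}\ \text{ if $\Fp$ contains no root}.$$
Every $\Fp$ is covered by one of these cases.

Restriction to the zero section of $\CY$ gives $\Theta\to\BC_X$, and hence a map from $\BV P$ to the second module. On the graded piece indexed by $y$, this map is multiplication by $\mathrm{eu}_y$. When the roots are inverted, the filtration splits by the localization theorem. This proves the claim for the second module.

For the first module, consider the entire function
\begin{equation}\label{gamma}
\gamma(y)=\prod_{q\in Q}\ \prod_{p\in\Phi_\eps,\ p\lhd q}\Gamma(\hf+y_p-y_q)^{-1}.
\end{equation}
At each fixed point $y$, the germ $\gamma(y+x)$ is $\mathrm{eu}_y$ times a unit of $R$. Over $\operatorname{Frac}R$, the module $P$ is a sum of Verma modules. Send the generator of $\Psi(M(y+x))$ to $\gamma(y+x)^{-1}$ times the generator of $\Wh(M(y+x))$. This is natural in $P$, and it gives the asserted lattice on every Verma summand in (S2).

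For a summand $P'$, exactness gives $\Psi(P')=\{(c,c'):c\equiv\Psi(\theta)c'\bmod\alpha\}$, and similarly for $\Wh$. Choose $\psi$ as in Lemma \ref{cocycle}. That lemma says that our map carries the first congruence to the second.
\end{proof}

\subsection{Proof of Proposition \ref{criterion}}
Put $\IC=\IC(\overline O)$. The module $L_1$ is the quotient of its projective cover by the images of all maps from projectives which are not split surjections. Apply the right exact functor $\Psi$ and Lemma \ref{compare}. By freeness, reduction modulo the maximal ideal of $R$ amounts to forgetting equivariance. Hence $\Psi(L_1)$ is the quotient of $\Hom^*(\Theta,\IC)$ by the span of the composites
\begin{equation}\label{radical}
\Theta\to\CE\to\IC[j],
\end{equation}
where $\CE$ is semisimple and $\check B$-constructible, and the second map is zero on perverse cohomology.

We use mixed Hodge modules (\cite{Sa}). The complex $\Theta$ has weights $\leq0$. Put
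$$\Pi=\bigoplus_i\mathrm{gr}^W_i\,{}^p\!H^i(\Theta)[-i].$$
The projection $\tau_{\leq i}\Theta\to\mathrm{gr}^W_i\,{}^p\!H^i(\Theta)[-i]$ extends to $\Theta$, because the obstruction lies in a group which vanishes for weight reasons. We obtain a map $\Theta\to\Pi$ whose fibre $\Theta'$ has weights $\leq-1$.

Normalize $\IC$ to have weight zero. Then $\Hom^j(\Theta',\IC)$ has weights $>j$. On the other hand, $\Hom^j(\Theta,\IC)$ is pure of weight $j$, by the orbit filtration and pointwise purity (\cite{KL}). So every map $\Theta\to\IC[j]$ factors through $\Pi$. If no shift of $\IC$ occurs in $\Pi$, all these maps have the form \eqref{radical}. If a shift does occur, the projection onto it is nonzero on perverse cohomology, unlike any sum of maps \eqref{radical}. Thus $\Psi(L_1)\neq0$ exactly when $\IC$ occurs in $\Pi$.

Restrict to $N$, where $\IC$ becomes a shift of the skyscraper $\delta_o$. Up to a scalar, the only nonzero map from $\Theta|_N$ to a shift of $\delta_o$ is the canonical map $c:\Theta|_N\to\delta_o[-2d]$, which has weight zero. So $\IC$ occurs in $\Pi$ exactly when $c$ is nonzero on perverse cohomology. For generic $\xi$, the functor $(\Gamma_{\{\Re g\geq0\}}\,\cdot\,)_o$ is exact on perverse sheaves on $N$ which are constructible for the orbit stratification (\cite[\S10.3]{KS}). It sends $\delta_o$ to $\BC$, and it sends $c$ to \eqref{test}. \qed

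\section{Proof of the main theorem}\label{sec:proof}

\subsection{Local equations}
For small $Y\in\operatorname{Lie}\check G$, put $z(Y)=(1+Y/2)(1-Y/2)^{-1}o\in X$. We may take $N$ to be the image under $z$ of a neighbourhood of $0$ in the space opposite to $\Fn_\eps$.

Fix $q\in Q$. The part of $E_\eps$ in the class of $q$ is $A_q\oplus\Sigma_q\oplus\Sigma'_q\oplus A^q$. The four summands are spanned by the $e_p$ for which the signs of $(\lam_p-\lam_q,\ \mu_p-\mu_q)$ are $(-,-)$, $(-,+)$, $(+,-)$ and $(+,+)$, respectively. The space $A^q$ is dual to $A_{-q}$. Let $P_q$ be the coordinate projection of $E_\eps$ onto $\Sigma_q$.

A vector of $F^q_{z(Y)}$ has the form $(1+Y/2)u$, where $(1-Y/2)u=a_q+s$ with $a_q\in A_q$ and $s\in\Sigma_q$. It lies in $G^q$ exactly when $s=-P_qYu$ and $Yu$ has no component in $A^q$. The first condition gives $u=(1+(P_q-\hf)Y)^{-1}a_q$. Put
\begin{equation}\label{potential}
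f_q(Y,a)=\big\langle Y(1+(P_q-\hf)Y)^{-1}a_q,\ a_{-q}\big\rangle,\qquad f=\sum_{q\in Q}f_q.
\end{equation}
Write $\CA=A\oplus A'$ with $A'=\bigoplus_{q\in Q}A_{-q}$, and write its elements as $(a,a')$. We have shown that the pullback of $\CY$ under $z$ is
$$\{(Y,a):f(Y,a,a')=0\text{ for all }a'\in A'\}.$$
With suitably normalized bases, the differential of $f$ in $Y$ at $Y=0$ is $\sq_\eps(a,a')$.

\subsection{Sufficiency}
Assume \eqref{H}. By Theorem \ref{hall}, $\sq_\eps$ is dominant for both signs. By \eqref{onesided} and Proposition \ref{criterion}, it suffices to show that \eqref{test} is nonzero.

For $a\in A$, consider the linear subspace $K(a)=\sq_\eps(a,A')$ of $\Fn_\eps$. Choose $A'_0\subset A'$ which maps isomorphically onto $K(a)$ for all $a$ in a dense open set $A^\circ$. Let $\CY_0\subset N\times A$ be defined by the equations $f(Y,a,a')=0$ for $a'\in A'_0$. It contains $\CY|_N$ and has the same fibre over $o$. It is smooth along $A^\circ$, and the conormal space of $A^\circ$ in $\CY_0$ is $\Fn_\eps/K(a)$. Let $e$ be the dimension of this space. Let $\CY^\circ$ be a smooth open subset of $\CY_0$ with fibre $A^\circ$ over $o$.

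The function $g$ vanishes on $A^\circ$, and its differential is the section $a\mapsto\xi\bmod K(a)$ of the conormal bundle. For generic $\xi$ this section is transversal to zero. Its zero set $C$ is non-empty by dominance. Near a point of $C$, we can therefore choose coordinates on $\CY^\circ$ in which
$$g=y_1t_1+\dots+y_et_e,\qquad A^\circ=\{y=0\},\qquad C=\{y=t=0\}.$$
It follows that $(\Gamma_{\{\Re g\geq0\}}\BC_{\CY^\circ})|_{A^\circ}=\BC_C[-2e]$, and that the natural map to $\BC_{A^\circ}$ is the Gysin map. Indeed, the complement of $\{\Re g\geq0\}$ locally retracts onto a sphere in the disc $y=-\eta\bar t$, $\eta>0$, and this disc deforms to the normal disc of $C$ in $A^\circ$.

The Gysin map $H_c^{2d-2e}(C)\to H_c^{2d}(A^\circ)=H^{2d}(\Theta_o)$ is onto. It factors through \eqref{test}, by the natural transformation $\mathrm{pr}_!\,\Gamma_{\{\Re g\geq0\}}\to\Gamma_{\{\Re g\geq0\}}\mathrm{pr}_!$ and the maps $\mathrm{pr}_!\BC_{\CY^\circ}\to\mathrm{pr}_!\BC_{\CY_0}\to\Theta|_N$. This proves Theorem \ref{main}(1).

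\subsection{Necessity}
Let $(I,J)$ be an unobstructed pair in $\Phi_\eps$ with $r(I,J)>|S(I,J)|$. We show that \eqref{test} vanishes for generic $\xi$.

The submatrix and the set $S(I,J)$ both split according to classes. So we may assume that $I\cup J$ lies in one class. Put $S=S(I,J)$ and $s=|S|$. Keeping $S$ fixed, replace $J$ by a subset of size $s+1$ such that the $J\times I$ submatrix of a generic $\xi$ has rank $s+1$.

Let $\mathbb P$ be the projective space of $\spn\{e_{-p}:p\in J\}$. It has dimension $s$. For $[\ell]\in\mathbb P$ and $\kappa\in\spn\{e_p:p\in I\}$, put
$$Y=\kappa\langle\ell,\cdot\rangle-\eps\,\ell\langle\kappa,\cdot\rangle\in\operatorname{Lie}\check G.$$
The pairs $(\kappa,\ell)$, taken modulo $(t\kappa,t^{-1}\ell)$, form a vector bundle over $\mathbb P$. On a neighbourhood $Z$ of its zero section, $z(Y)$ defines a map $\zeta:Z\to X$ with $\zeta(\mathbb P)=o$. The derivative of $g\zeta$ along the fibre at $[\ell]$ is a nonzero multiple of $\kappa\mapsto\langle\xi\kappa,\ell\rangle$. By the choice of $J$, the function $g\zeta$ has no critical point on $\mathbb P$.

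\begin{lem}\label{section}
There is a section of $\mathcal O(1)^{\oplus s}$ on $Z\times\CA$ such that $f$ vanishes on its zero set.
\end{lem}

\begin{proof}
Fix $q\in Q$. Write $Y=x\Omega x^*$, where $x=(\kappa,\ell):\BC^2\to E_\eps$, $x^*v=(\langle\kappa,v\rangle,\langle\ell,v\rangle)$, and $\Omega$ is an invertible antidiagonal matrix. Then
$$Y(1+(P_q-\hf)Y)^{-1}=x\big(\Omega^{-1}+x^*(P_q-\hf)x\big)^{-1}x^*.$$
Put $c(v)=\langle v,(P_q-\hf)v\rangle$, $k_\pm=\langle\kappa,a_{\pm q}\rangle$ and $l_\pm=\langle\ell,a_{\pm q}\rangle$. Inverting the $2\times2$ matrix gives
$$f_q=D_1k_-l_++D_2\,l_-k_++D_3\,c(\ell)k_-k_++D_3\,c(\kappa)l_-l_+,$$
where the $D_i$ are invertible functions on $Z$.

If $q\in S$, impose the equation $D_1l_++D_3c(\ell)k_+=0$. If $-q\in S$ and $q\notin S$, impose $D_2l_-+D_3c(\ell)k_-=0$. If both $q$ and $-q$ lie in $S$, impose also $l_-=0$. In total these are $s$ sections of $\mathcal O(1)$.

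The function $l_+$ vanishes identically unless $q$ lies above a point of $J$. The function $k_-$ vanishes identically unless $q$ lies below a point of $I$. So $q\notin S$ implies $l_+\equiv0$ or $k_-\equiv0$. Likewise, $-q\notin S$ implies $l_-\equiv0$ or $k_+\equiv0$. Substitution shows that $f_q=0$ on our zero set if $q$ or $-q$ lies in $S$.

Suppose that neither lies in $S$. If $l_+\equiv k_+\equiv0$ or $l_-\equiv k_-\equiv0$, then $f_q=0$. Two cases remain.

First let $l_+\equiv l_-\equiv0$, so that $f_q=D_3c(\ell)k_-k_+$. If $k_-k_+\not\equiv0$, then $\pm q$ both lie in the class of $J$. The terms of $c(\ell)$ come from the pairs $\{p,-p\}\subset J$. Neither point of such a pair is below $q$ or $-q$, so neither is above $q$. Thus each of $e_p,e_{-p}$ lies in $\Sigma_q$ or in $\Sigma'_q$.
\begin{itemize}
\item For $\eps=+$, the term is nonzero only if they lie in the same space. Then $|\lam_p|<|\lam_q|$, $|\mu_p|<|\mu_q|$ and $\lam_q\mu_q<0$.
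\item For $\eps=-$, the term is nonzero only if they lie in different spaces. Then $|\lam_q|<|\lam_p|$, $|\mu_q|<|\mu_p|$ and $\lam_p\mu_p<0$.
\end{itemize}
In either case $p$ and $q$ form a nested pair which obstructs $(I,J)$. So $c(\ell)\equiv0$, and $f_q=0$.

Finally let $k_+\equiv k_-\equiv0$, so that $f_q=D_3c(\kappa)l_-l_+$. The same argument applies to the pairs $\{p,-p\}\subset I$.
\end{proof}

Let $\mathcal Z$ be the zero set in Lemma \ref{section}, and let $\varpi:Z\times\CA\to Z$ be the projection. A closed real half-space has no compactly supported cohomology. Integrating first over $A'$, we find that $\varpi_!\BC_{\{\Re f\leq0\}}$ is a shift of $\zeta^*\Theta$. Restriction to $\mathcal Z$, followed by the localized Euler class in $H^{2s}_{\mathcal Z}(Z\times\CA)$, gives
$$\varpi_!\BC_{\{\Re f\leq0\}}\to\varpi_!\BC_{\mathcal Z}\to\varpi_!\BC_{Z\times\CA}[2s].$$
This is a morphism $\zeta^*\Theta\to\BC_Z[j]$ for some $j$. Over $\mathbb P$ we have $f=0$, and the induced map $\Theta_o\to H^*(\mathbb P)[j]$ sends a generator to $c_1(\mathcal O(1))^s\neq0$. So this map is injective.

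Its composite with \eqref{test} factors through the cohomology of $(\Gamma_{\{\Re g\zeta\geq0\}}\BC_Z)|_{\mathbb P}$. That complex is zero, because $g\zeta$ has no critical point on $\mathbb P$. Hence \eqref{test} vanishes, and $m(\pi)=0$. This proves Theorem \ref{main}(2). Part (3) follows from (1) and (2). \qed

\section{An example with a nested pair}\label{sec:ex}

In this section we show that the hypothesis of Theorem \ref{main}(3) cannot be dropped.

\begin{pro}
Let $n=5$, and let $\pi=\pi_V\otimes\pi_W$ have the parameter
$$\Phi_+=\{\pm(1,1),\ \pm(1,1),\ \pm(0,0)\},\qquad\Phi_-=\{\pm(\hf,\hf),\ \pm(\hf,-\hf)\}.$$
Then $m(\pi)=1$, but \eqref{H} fails.
\end{pro}

\begin{proof}
Let $I$ consist of the two points $(1,1)$, and let $J$ consist of the two points $(0,0)$. Then $r(I,J)=2$ and $S(I,J)=\{(\hf,\hf)\}$. So \eqref{H} fails.

Use the isogenies $\mathrm{SL}_4\to\SO_6$ and $\mathrm{Sp}_4\to\SO_5$. The representation $\pi_V$ is the irreducible representation of $\mathrm{SL}_4(\BC)$ on the half-densities of $\mathbb P^3(\BC)$. The group $\mathrm{Sp}_4(\BC)$ is transitive on $\mathbb P^3(\BC)$. By a theorem of K.~Gross (\cite{Gr}), the resulting degenerate principal series of $\mathrm{Sp}_4(\BC)$ is a sum of two irreducible representations. Exactly one of them is spherical.

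Both halves of their infinitesimal character are $(\hf,\hf)$. There are three irreducible representations with this infinitesimal character. Their parameters contain zero, one or two pairs $\pm(\hf,-\hf)$. The first is spherical. The third is a full tempered principal series, so its Gelfand--Kirillov dimension is too large for it to occur. Hence the non-spherical summand is $\pi_W$. It is self-dual, so $m(\pi)=1$.
\end{proof}

Here $(I,J)$ is obstructed by the nested pair $(0,0)$, $(\hf,-\hf)$, as Theorem \ref{main}(2) requires.

\appendix

\section{The invariant functional on singular vectors}\label{app}

In this appendix we prove the identity used in Lemma \ref{compare}. Let $\alpha$ be a positive coroot of $\Fg_1$, and let $k\geq1$. On the hyperplane $\alpha(y)=k$ of $\Ft^*$, the Shapovalov element gives a polynomial family of embeddings $\theta:M(s_\alpha y)\to M(y)$. Thus $\Psi(\theta)$ and $\Wh(\theta)$ are polynomial functions on this hyperplane. With $\gamma$ as in \eqref{gamma}, the quotient $\gamma(y)/\gamma(s_\alpha y)$ is rational there, because the Gamma factors which do not cancel come in pairs whose arguments differ by $k$.

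\begin{lem}\label{cocycle}
For a suitable non-degenerate $\psi$, and for all $\alpha$ and $k$,
$$\Psi(\theta)=\Wh(\theta)\,\gamma(y)/\gamma(s_\alpha y).$$
\end{lem}

\begin{proof}
Call $x_1-x_2,\dots,x_{n-1}-x_n,\ x_{n-1}+x_n$ the \emph{basic forms}. They all take the value $\hf$ at $\rho$. By the classical branching law, $\ell_y$ factors through a finite-dimensional quotient whenever they all take values in $\hf+\BN$ at $y$. Call such $y$ \emph{interlacing}.

Suppose first that $\alpha$ is simple. Then $\alpha=\beta_1+\beta_2$ for two basic forms, and $s_\alpha\beta_1=-\beta_2$. Exactly one $q\in Q$ contributes to the quotient of Gamma factors, and
\begin{equation}\label{ratio}
\gamma(y)/\gamma(s_\alpha y)=\eta_\alpha^k\prod_{j=0}^{k-1}(\beta_1(y)-\hf-j),
\end{equation}
where the sign $\eta_\alpha$ depends only on $\alpha$ and $Q$.

Let $f_\alpha$ be the negative root vector, and let $\Fp_\alpha=\Fb+\BC f_\alpha$. The line $\Fh\cap\Fp_\alpha$ is spanned by an element $Y\in f_\alpha+\Fb$. Its component in the $\mathfrak{sl}_2$ of $\alpha$ is nonzero and semisimple. To see this for $\alpha=x_j\mp x_{j+2}$, consider
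$$\mathfrak{so}(w_{j+1},w_{j+2},w_{j+3})\subset\mathfrak{so}(w_j,\dots,w_{j+3})=\mathfrak{sl}_2\oplus\mathfrak{sl}_2.$$
This $\mathfrak{so}_3$ projects isomorphically to both summands. An element of it lies in $\Fh\cap\Fp_\alpha$ if it stabilizes $\BC u_{j+1}$ and projects into the Borel subalgebra of the summand not attached to $\alpha$. These two conditions define two Borel subalgebras of $\mathfrak{so}_3$, and their intersection contains a Cartan subalgebra. For $\alpha=2x_{n-1}$, the line is $\mathfrak{so}(w_n,w_{n+1})$.

Let $v$ be the highest weight vector of $M(y)$. Then $U(\Fp_\alpha)v=\BC[Y]v$, and $f_\alpha^kv=\chi(Y)v$ for a monic polynomial $\chi$ of degree $k$. This is the characteristic polynomial of $Y$ on the $k$-dimensional quotient $E$ of $U(\Fp_\alpha)v$. So for $\theta=f_\alpha^k$,
$$\Psi(\theta)=\ell_y(f_\alpha^kv)=\chi(0)=\det(-Y\,|\,E).$$
The eigenvalues of $Y$ on $E$ are $h(y-\rho)+c\,i$, for $i=-\frac{k-1}2,\dots,\frac{k-1}2$. Here $c\neq0$, and $h$ is an $s_\alpha$-invariant linear form.

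The determinant vanishes at interlacing $y$. For $k=1$, such $y$ are Zariski dense in $\{\beta_1=\beta_2=\hf\}$. Hence $h=c'(\beta_1-\beta_2)/2$ for a constant $c'$. An interlacing $y$ with $(\beta_1,\beta_2)=(\tfrac32,\hf)$ shows that $c'=\pm c$. Therefore
$$\Psi(\theta)=(-c')^k\prod_{j=0}^{k-1}(\beta_1(y)-\hf-j).$$
Put $\psi(f_\alpha)=-c'\eta_\alpha$. Since $\Wh(\theta)=\psi(f_\alpha)^k$, the lemma for simple $\alpha$ follows from \eqref{ratio}.

For general $\alpha$, it suffices to treat those $y$ whose $\Fg_1$-part is integral and regular and whose $\Fg_2$-part is generic. They are Zariski dense in the hyperplane. Both $M(y)$ and $M(s_\alpha y)$ embed into the $\Fg_1$-dominant Verma module by chains of embeddings attached to simple roots. Embeddings of Verma modules are unique up to scalars, and $\Psi/\Wh$ is multiplicative under composition. So the general case follows from the simple one.
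\end{proof}

\end{document}
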